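\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\SP{\mathrm{SP}}
\def\OP{\mathrm{OP}}
\def\Pf{\mathrm{Pf}}
\def\cyc{\sum_{\rm cyc}}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{\bf Cut-and-join weights, KdV and integrability\\ for spin Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating function of double spin Hurwitz numbers is a sum of products of two $Q$ Schur functions with a weight, the eigenvalue of a cut-and-join operator. It is known to be a BKP $\tau$-function when the weight is an exponential of completed cycles, and also for spin hypermaps. We find all weights that give a $\tau$-function when the second set of times runs over a line $N\bar p$. As a function of the completed cycles, the weight must be a BKP $\tau$-function if $\bar p=(\bar p_1,0,0,\ldots)$, a KdV $\tau$-function if $\bar p$ is a geometric progression, and an exponential of a linear function on every other line. These conditions are also sufficient. As an application, we list the BKP-integrable spin Hurwitz partition functions for any genus of the base and any number of branch points, with the preimages of each point counted by a free parameter.
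\end{abstract}

\section{Introduction}

Hurwitz numbers meet integrable hierarchies through the commutative ring of cut-and-join operators \cite{MMN}. Only a small part of this ring is compatible with integrability, and a basic problem is to say which part. For the spin Hurwitz numbers \cite{EOP,G}, the corresponding theory was built by A.~Mironov, A.~Morozov and S.~Natanzon \cite{spin}. Its central object is the sum over strict partitions
\begin{equation}\label{Z}
Z_W\{p,\bar p\}=\sum_{R\in\SP}2^{-\ell(R)}\,W_R\,Q_R\{\bar p\}\,Q_R\{p\},
\end{equation}
where the weight $W_R$ is an eigenvalue of a cut-and-join operator. According to \cite{spin} (see also \cite{Orlov,Lee}), this is a BKP $\tau$-function if $W_R$ is a product over the rows of $R$. In particular, $\log W_R$ can be any linear combination of the completed cycles
\[
t_n(R)=\frac1n\sum_iR_i^n,\qquad n=1,3,5,\ldots
\]
Such weights are called hypergeometric. It is also stated in \cite{spin} that no other weights work when $\bar p$ is kept arbitrary. However, the same paper observes that
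\begin{equation}\label{hyp}
\sum_{R\in\SP}2^{-\ell(R)}\,\frac{Q_R\{p_n=N_1\}\,Q_R\{p_n=N_2\}}{Q_R\{p_n=\delta_{n,1}\}}\,Q_R\{p\}
\end{equation}
is a $\tau$-function, although its weight is not hypergeometric. This series counts spin hypermaps. Its integrability was recently proved by A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin \cite{ABDKS}.

Thus restricting $\bar p$ to a line can enlarge the set of admissible weights. In this paper we determine this set for every line. Call $\bar p$ {\it trivial} if $\bar p_1$ is its only non-zero entry, and {\it geometric} if $\bar p_{2n+1}=\bar p_1u^n$ with $\bar p_1u\ne0$. Write the weight as a function of the completed cycles,
\begin{equation}\label{reg}
W_R=\tau\big(t(R)\big),\qquad \tau(t)=1+\sum_{a\ge1}\beta^a\tau_a(t_1,t_3,\ldots),
\end{equation}
where $\beta$ is a formal coupling and the $\tau_a$ are polynomials without constant term. This covers all series in $\beta$ whose coefficients are finite combinations of cut-and-join operators (s.\ref{caj}).

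\begin{theorem}\label{T1}
Fix $\bar p\neq0$ and a weight (\ref{reg}). The series $Z_W\{p,N\bar p\}$ is a BKP $\tau$-function of $p$ for infinitely many (equivalently, all) values of $N$ if and only if
\[
\boxed{\begin{array}{lll}
{\rm(A)}&\bar p\ \text{trivial:}&\tau\ \text{is a BKP $\tau$-function of the times $2t_n$,}\\[2pt]
{\rm(B)}&\bar p\ \text{geometric:}&\tau\ \text{is a KdV $\tau$-function of the times $t_n$,}\\[2pt]
{\rm(C)}&\text{any other }\bar p\text{:}&\log\tau\ \text{is linear in the $t_n$.}
\end{array}}
\]
\end{theorem}

So (\ref{hyp}) is one member of an infinite-dimensional family labeled by solutions of KdV, while a single line of type (C) already forces the weight to be hypergeometric. We also treat arbitrary non-vanishing weights, and any number of branch points on a base of any genus. The plan is as follows:

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Subject&known before&this paper\\
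\hline
Relations between two-row $Q$ functions&rank two formula \cite{ABDKS}&Lemma, s.\ref{rel}\\
Arbitrary weights&sufficient condition \cite{spin,Orlov}&Theorem \ref{T2}, s.\ref{arb}\\
Non-hypergeometric weights&the series (\ref{hyp}) \cite{spin,ABDKS}&Theorem \ref{T1}, s.\ref{kdv}\\
Many branch points, any genus&the two examples above&Theorem \ref{T3}, s.\ref{many}\\
\hline
\end{tabular}
\end{center}

The new parts are the necessity statements in (B) and (C), the identification of the weights in (B) with KdV, and Theorem \ref{T3}. Case (A) is a reformulation of known addition formulas. Sufficiency in (B) follows the argument of \cite{ABDKS} for (\ref{hyp}), which combines a rank two formula with a Pfaffian identity; we use this identity in the form due to S.~Okada \cite{Okada}. Determinant formulas for $Q_R\{p_n=N\}$ were obtained earlier in \cite{Ros}. The KdV hierarchy appears in \cite{MMNO} in a different role: there, special Hurwitz partition functions are themselves KdV solitons.

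\section{$Q$ Schur polynomials}

\subsection{Definitions}

We identify a strict partition $R$ with the set of its row lengths, with $0$ added when the number of rows $\ell(R)$ is odd. Then $\SP$ is the collection of subsets of $\mathbb Z_{\ge0}$ of even size. For a skew matrix $A$, let $\Pf_R(A_{ij})$ be the Pfaffian of the submatrix indexed by $R$, in decreasing order. With $n$ running over odd positive integers, put
\[
\xi(z)=2\sum_np_nz^n,\qquad q(z)=\exp\Big(2\sum_n\frac{p_nz^n}{n}\Big).
\]
In the normalization of \cite{Mac},
\[
\sum_{i,j\ge0}Q_{ij}z^iw^j=\frac{z-w}{z+w}\big(q(z)q(w)-1\big),\qquad Q_R=\Pf_R(Q_{ij}).
\]
The polynomial $Q_R$ is homogeneous of degree $|R|$ if $\deg p_n=n$. Applying $z\partial_z+w\partial_w$, one gets
\begin{equation}\label{B}
\sum_{i,j}(i+j)Q_{ij}z^iw^j=q(z)q(w)B(z,w),\qquad B(z,w)=\frac{z-w}{z+w}\big(\xi(z)+\xi(w)\big).
\end{equation}
For odd $n\ge3$,
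\begin{equation}\label{Bn}
\frac{z-w}{z+w}(z^n+w^n)=-w^n+2zw^{n-1}-2z^2w^{n-2}+\ldots-2z^{n-1}w+z^n .
\end{equation}

\subsection{Immediate corollaries}

Let $s_{ij}=\frac{i-j}{i+j}$ and $s_R=\prod_{i>j}s_{ij}$, with $i,j\in R$. Schur's identity says that $s_R=\Pf_R(s_{ij})$. Formulas (\ref{B}) and (\ref{Bn}) give the following.
\begin{itemize}
\item[{\bf(Q1)}] At $\xi=z$, the value of $Q_R$ is $d_R:=s_R/\prod_{i\in R}i!$.
\item[{\bf(Q2)}] Let $Q^{(r)}_R$ be the value at $\xi=rz^r$. For $i\neq j$, one has $Q^{(r)}_{ij}\ne0$ exactly when $r$ divides $i+j$. If $R\subset r\mathbb Z$, then $Q_R^{(r)}=s_R/\prod_{i\in R}(i/r)!$.
\item[{\bf(Q3)}] At geometric times, $\xi=cz/(1-uz^2)$, the matrix $(i+j)Q_{ij}$ has rank two \cite{ABDKS}, because
\[
B=c\,\frac{z(1+uw^2)-w(1+uz^2)}{(1-uz^2)(1-uw^2)} .
\]
\end{itemize}

\subsection{Pfaffian sequences}

Call a sequence $c_R$ with $c_\emptyset=1$ {\it Pfaffian} if $c_R=\Pf_R(c_{ij})$ for all $R$. Here $c_{ij}=-c_{ji}=c_{\{i,j\}}$ for $i>j$. We use the standard criterion (\cite{DJKM}; it is stated in this form in \cite[s.2.2]{ABDKS}):
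\[
\sum_Rc_RQ_R\{p\}\ \text{is a BKP $\tau$-function of the times $2p_n/n$}\iff c_R\ \text{is Pfaffian}.
\]
Coefficients may lie in any algebraically closed field containing $\mathbb C$, so that series in $\beta$ are allowed. The $\bar p_n$ and $N$ are complex numbers. Two operations will be used repeatedly.
\begin{itemize}
\item[{\bf(P1)}] A Pfaffian sequence stays Pfaffian after multiplication by a {\it multiplicative} weight $\prod_{i\in R}F_i$. In particular, factors $c^{|R|}$ and $c^{\ell(R)}$ with $c\ne0$ can be ignored.
\item[{\bf(P2)}] Let $W_RQ_R\{N\bar p\}$ be Pfaffian for infinitely many $N$. The conditions are polynomial in $N$, so they hold for all $N$. Let $r$ be the least index with $\bar p_r\neq0$. Then $Q_R\{N\bar p\}$ has degree at most $|R|/r$ in $N$, and the coefficient of $N^{|R|/r}$ is $c^{|R|}Q^{(r)}_R$ with $c^r=2\bar p_r/r$. Hence $W_RQ^{(r)}_R$ is Pfaffian too.
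\end{itemize}

\subsection*{Notation}

All weights have $W_\emptyset=1$, and $W_{ij}=W_{ji}=W_{\{i,j\}}$. The indices $i,j,k,l$ are distinct non-negative integers, and $\cyc$ is the sum over the three cyclic permutations of $i,j,k$. Put
\[
\pi_1=ij+kl,\qquad v_1=(i-j)(k-l),
\]
and define $\pi_2,\pi_3,v_2,v_3$ by $i\to j\to k\to i$. Since $v_1=\pi_3-\pi_2$, and so on cyclically, the $\pi_\alpha$ are distinct and
\begin{equation}\label{vpi}
\sum_\alpha v_\alpha=\sum_\alpha v_\alpha\pi_\alpha=0,\qquad \sum_\alpha v_\alpha\pi_\alpha^2=-v_1v_2v_3\neq0 .
\end{equation}

\section{Spin Hurwitz numbers}

\subsection{Geometric set-up and Frobenius formula}

Take a surface of genus $g$ with a spin structure of parity $\epsilon$. A degree $d$ covering whose ramification profiles $\Delta_0,\ldots,\Delta_m$ are odd partitions ($\OP$) inherits a spin structure. The spin Hurwitz number counts these coverings with the sign given by their parity and with weight $1/|{\rm Aut}|$. In the conventions of \cite{spin}, the character formula of \cite{G} expresses it as
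\[
2^{(d-2)(g-1)}\sum_{|R|=d}(-1)^{\epsilon\,\ell(R)}\,\mathfrak d_R^{\,2-2g}\prod_{\mu=0}^m\Phi_R(\Delta_\mu).
\]
Here $\mathfrak d_R=2^{|R|-1-\ell(R)/2}d_R$, and the normalized Sergeev characters are defined by
\begin{equation}\label{Phi}
\sum_{|\Delta|=|R|}\Phi_R(\Delta)\,p_\Delta=2^{1-|R|}\,\frac{Q_R\{p\}}{d_R}.
\end{equation}
Attach the times $p$ to $\Delta_0$ and the times $N_\mu\bar p^{(\mu)}$ to $\Delta_\mu$. Then $N_\mu$ counts the preimages of the $\mu$-th branch point. Up to an overall constant and factors covered by (P1), the generating function is
\begin{equation}\label{Zgm}
\sum_{R\in\SP}e^{\beta H_R}\;d_R^{\,1-2g}\prod_{\mu=1}^m\frac{Q_R\{N_\mu\bar p^{(\mu)}\}}{d_R}\;Q_R\{p\}
\end{equation}
at $\beta=0$. The exponential inserts further branch points by means of cut-and-join operators.

\subsection{Cut-and-join operators and symmetric functions}\label{caj}

The cut-and-join operator labeled by $\Delta\in\OP$ multiplies $Q_R$ by the character $\Phi_R(\Delta)$, continued to $|R|\ne|\Delta|$. These eigenvalues form a basis of the polynomials in $t_1(R),t_3(R),\ldots$ without constant term \cite{spin,Iv}. This is the origin of (\ref{reg}). In (\ref{Zgm}), $H_R$ is any finite linear combination of the $\Phi_R(\Delta)$.

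Put $[x]=(x,x^3/3,x^5/5,\ldots)$, so that $t(R)=\sum_{i\in R}[i]$. One passes from partitions to arbitrary $t$ as follows.
\begin{itemize}
\item[{\bf(D)}] Let $S_0,\ldots,S_b$ be infinite subsets of $\mathbb Z_{\ge0}$. Suppose that a polynomial $P(t;x_1,\ldots,x_b)$ vanishes whenever $t=t(J)$ with $J\subset S_0$ of even size, $x_a\in S_a$, and all these integers are distinct. Then $P=0$.
\end{itemize}
Indeed, for $J$ of size $2n$, $P$ becomes a polynomial in $2n+b$ variables that vanishes on a Zariski dense set. The power sums of degrees $1,3,\ldots,2n-1$ in $2n$ variables are algebraically independent, and $n$ is arbitrary.

\section{Relations between two-row $Q$ functions}\label{rel}

Let $\bar p_1\neq0$. By homogeneity, $Q_R\{N\bar p\}=(2N\bar p_1)^{|R|}Q_R(\hbar)$, where $Q_R(\hbar)$ is the value at
\[
\xi(z)=z+\eta(z),\qquad \eta(z)=\sum_{n\ge3}y_n\hbar^{n-1}z^n,\qquad y_n=\frac{\bar p_n}{\bar p_1^{\,n}},\qquad \hbar=\frac1{2N}.
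\]
The times are geometric when $y_3\ne0$ and $y_n=y_3^{(n-1)/2}$ for all $n$. All our necessity proofs for $\bar p_1\ne0$ rest on the following statement.

\begin{lemma}
Let $\bar p$ be non-trivial with $\bar p_1\ne0$, and fix $i,j,k$. Consider the three polynomials in $\hbar$
\[
Q_{ij}Q_{kl},\qquad Q_{jk}Q_{il},\qquad Q_{ki}Q_{jl}.
\]
\begin{itemize}
\item[\rm(a)] If $\bar p$ is geometric, then for every $l$ the only linear relation between them, up to a factor, is
\[
\cyc(i+j)(k+l)\,Q_{ij}Q_{kl}=0 .
\]
\item[\rm(b)] Otherwise, they are linearly independent for all sufficiently large $l$.
\end{itemize}
\end{lemma}

\subsection{Reduction to two polynomials}

Put $G_{ij}=i!\,j!\,(i+j)Q_{ij}(\hbar)$ and
\[
L=\cyc G_{ij}G_{kl},\qquad K=\cyc(ij+kl)\,G_{ij}G_{kl}.
\]
Since $\pi_2\ne\pi_3$, any formal combination of the three products is uniquely a combination of $L$, $K$ and $G_{ij}G_{kl}$. At $\hbar=0$ one has $G_{ij}=i-j$. Then $L=K=0$ by (\ref{vpi}), while $G_{ij}G_{kl}\neq0$. Therefore the relations between the three products are exactly the relations between $L$ and $K$.

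We have to show that $L=0\neq K$ in case (a), and that $L$ and $K$ are independent for large $l$ in case (b). The coefficient of $\hbar^a$ in a series $X$ is denoted by $X_{[a]}$.

\subsection{The case $y_3=0$}\label{y0}

Let $r\ge5$ be the least index with $y_r\ne0$. We compute the coefficients of $\hbar^{r-1}$ and $\hbar^{2r-2}$ in $L$ and $K$ at large $l$.

For a polynomial $f$, let $\langle f\rangle_l$ be $l!$ times the coefficient of $w^l$ in $e^wf(w)$. Thus $\langle w^a\rangle_l=l(l-1)\cdots(l-a+1)$, and $\langle f\rangle_l$ is a polynomial in $l$ with the same leading term as $f$. Since $\langle w^rf\rangle_l=\langle w^r\rangle_l\langle f\rangle_{l-r}$,
\begin{equation}\label{ratio}
\frac{\langle w^rf\rangle_l}{\langle f\rangle_l}=\langle w^r\rangle_l-r\deg f\cdot l^{r-1}+O(l^{r-2}).
\end{equation}
The bracket is applied to series in $\hbar$ term by term.

Write $q(z)=e^{z+\theta(z)}$, where $\theta=\sum_{n\ge r}y_n\hbar^{n-1}z^n/n$. By (\ref{B}),
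\[
G_{kl}=\big\langle e^{\theta(w)}\Gamma_k(w)\big\rangle_l,\qquad \Gamma_k(w)=\big\langle e^{\theta(z)}B(z,w)\big\rangle_k,
\]
where the last bracket is taken in $z$. Since $w\partial_wq=\xi q$, one also has $l\langle e^\theta f\rangle_l=\langle e^\theta(\xi+w\partial_w)f\rangle_l$. Hence
\[
L=\langle e^\theta\lambda\rangle_l,\quad K=\langle e^\theta\kappa\rangle_l,\qquad
\lambda=\cyc G_{ij}\Gamma_k,\quad
\kappa=\cyc ij\,G_{ij}\Gamma_k+(\xi+w\partial_w)\cyc k\,G_{ij}\Gamma_k .
\]
The series $\lambda$ and $\kappa$ do not depend on $l$.

Let $O_c$ stand for a series all of whose monomials $\hbar^aw^b$ satisfy $b-a\le c$. For instance, $\xi(w)$ and $\eta(w)$ are $O_1$. As $r\geq5$, we have $G_{ij}=i-j+O_{-4}$, and the coefficients of $e^{\theta(z)}-1$ are $O_{-4}$. By (\ref{Bn}), the coefficient of $z^a$ in $B$ is $O_{1-a}$. Keeping $a=0,1,2$ gives
\[
\Gamma_k=-\xi+k\Big(1+\frac{2\eta}{w}\Big)-2k(k-1)\frac{\eta}{w^2}+O_{-2}.
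\]
With $\omega=(i-j)(i-k)(j-k)\ne0$, one has
\[
\cyc(i-j)=\cyc(i-j)k=0,\qquad \cyc(i-j)k^2=\cyc(i-j)ij=\omega .
\]
Consequently $\cyc ij\,G_{ij}\Gamma_k=-\omega\xi+O_0$ and $\cyc k\,G_{ij}\Gamma_k=\omega(1+2\eta/w)+O_{-1}$. This yields
\begin{equation}\label{lk}
\lambda=-2\omega\,\frac{\eta}{w^2}+O_{-2},\qquad \kappa=2\omega\Big(\eta+\frac{\eta^2}{w}\Big)+O_0 .
\end{equation}

Both series vanish at $\hbar=0$, so they start from $\hbar^{r-1}$. Their leading terms in $w$ are read off from (\ref{lk}):
\[
\begin{array}{ll}
\lambda_{[r-1]}=-2\omega y_rw^{r-2}+\ldots,\qquad&\lambda_{[2r-2]}=-2\omega y_{2r-1}w^{2r-3}+\ldots,\\[3pt]
\kappa_{[r-1]}=2\omega y_rw^{r}+\ldots,&\kappa_{[2r-2]}=2\omega(y_{2r-1}+y_r^2)w^{2r-1}+\ldots
\end{array}
\]
In particular,
\begin{equation}\label{Llead}
L_{[r-1]}=\langle\lambda_{[r-1]}\rangle_l=-2\omega\,y_r\,l^{r-2}+O(l^{r-3}).
\end{equation}
Next, $L_{[2r-2]}=\langle\lambda_{[2r-2]}+\frac{y_r}rw^r\lambda_{[r-1]}\rangle_l$, and likewise for $K$. By (\ref{ratio}),
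\begin{align*}
\frac{L_{[2r-2]}}{L_{[r-1]}}&=\frac{y_r}r\langle w^r\rangle_l+\Big(\frac{y_{2r-1}}{y_r}-(r-2)y_r\Big)l^{r-1}+O(l^{r-2}),\\
\frac{K_{[2r-2]}}{K_{[r-1]}}&=\frac{y_r}r\langle w^r\rangle_l+\Big(\frac{y_{2r-1}}{y_r}+y_r-ry_r\Big)l^{r-1}+O(l^{r-2}).
\end{align*}
The two ratios differ by $y_rl^{r-1}+O(l^{r-2})$. Hence $L$ and $K$ are independent for large $l$.

\subsection{The case $y_3\ne0$}

Expanding (\ref{B}) to the order $\hbar^2$ gives
\[
G_{ij}=(i-j)\Big(1+y_3\hbar^2(\phi_i+\phi_j-2ij)+O(\hbar^4)\Big),\qquad \phi_i=\frac{i(i-1)(i-2)}3 .
\]
With $\phi=\phi_i+\phi_j+\phi_k+\phi_l$, this means that
\begin{equation}\label{first}
G_{ij}G_{kl}=v_1\Big(1+y_3\hbar^2(\phi-2\pi_1)+O(\hbar^4)\Big),
\end{equation}
and cyclically. By (\ref{vpi}), $L_{[2]}=0$ and $K_{[2]}=2y_3v_1v_2v_3\neq0$. So it remains to decide whether $L$ vanishes.

If $\bar p$ is geometric, then $L$ is a $4\times4$ Pfaffian of a matrix of rank two, by (Q3). Thus $L=0$, which proves (a).

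Otherwise, let $n\ge5$ be the least index with $y_n\ne y_3^{(n-1)/2}$. Note that $L$ is a polynomial in the quantities $y_a\hbar^{a-1}$. Hence $L_{[n-1]}$ is $y_n\Lambda_n$ plus a polynomial in $y_3,\ldots,y_{n-2}$, where $\Lambda_n$ does not depend on $y$. This expression vanishes at geometric times, so
\[
L_{[n-1]}=\big(y_n-y_3^{(n-1)/2}\big)\Lambda_n .
\]
Formula (\ref{Llead}) with $r=n$ shows that $\Lambda_n=-2\omega l^{n-2}+O(l^{n-3})$. Thus $L\ne0$ for large $l$. Together with s.\ref{y0}, this proves (b). \qed

\section{Integrability}

\subsection{Arbitrary weights}\label{arb}

Let $a=(f_i,g_i)_{i\ge0}$ be any sequence of pairs. For a set $R$ of size $2n$, define
\begin{equation}\label{Wa}
W_R(a)=\frac{\det\big(f_i,\ g_i,\ i^2f_i,\ i^2g_i,\ \ldots,\ i^{2n-2}f_i,\ i^{2n-2}g_i\big)_{i\in R}}{\det\big(1,\ i,\ i^2,\ \ldots,\ i^{2n-1}\big)_{i\in R}} .
\end{equation}
In particular, $W_{ij}(a)=(f_ig_j-f_jg_i)/(j-i)$. Okada's identity (\cite[Theorem 4.7]{Okada}, see also \cite{IOTZ}) reads
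\[
\Pf\left(\frac{(f_ig_j-f_jg_i)(f'_ig'_j-f'_jg'_i)}{x_j-x_i}\right)_{1\le i,j\le2n}=\frac{V(f,g)\,V(f',g')}{\prod_{i<j}(x_j-x_i)},
\]
where $V(f,g)$ is the determinant with rows $(f_i,g_i,x_if_i,x_ig_i,\ldots,x_i^{n-1}f_i,x_i^{n-1}g_i)$. It is stated there for $f=f'=1$, and the general case follows by rescaling rows. Taking for the $x_i$ the squares of the elements of $R$, one finds that
\begin{equation}\label{Ok}
W_R(a)\,W_R(b)\,d_R\quad\text{is Pfaffian for any two sequences $a$ and $b$.}
\end{equation}
The choice $b_i=(1,i)$ gives $W_R(b)=1$. So $W_R(a)d_R$ is Pfaffian as well.

\begin{theorem}\label{T2}
Let $\bar p_1\ne0$, and let $W_R$ be any nowhere vanishing weight. Then $Z_W\{p,N\bar p\}$ is a BKP $\tau$-function for infinitely many $N$ if and only if
\[
\boxed{\begin{array}{lll}
{\rm(A)}&\bar p\ \text{trivial:}&W_Rd_R\ \text{is Pfaffian,}\\[2pt]
{\rm(B)}&\bar p\ \text{geometric:}&W_R=W_R(a)\ \text{for some sequence $a$,}\\[2pt]
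{\rm(C)}&\text{any other }\bar p\text{:}&W_R=\prod_{i\in R}F_i\ \text{for some sequence $F$.}
\end{array}}
\]
\end{theorem}

\begin{proof}
Case (A) follows from (Q1) and (P1), and sufficiency in (C) follows from (P1).

For geometric $\bar p$, (Q3) says that $Q_{ij}\{N\bar p\}=W_{ij}(b)d_{ij}$ for some $b$. A Pfaffian sequence is determined by its two-element terms, so
\begin{equation}\label{Qgeo}
Q_R\{N\bar p\}=W_R(b)\,d_R .
\end{equation}
Now (\ref{Ok}) gives sufficiency in (B).

Conversely, let $W_RQ_R\{N\bar p\}$ be Pfaffian for infinitely many $N$. By (P2), $W_Rd_R$ is Pfaffian. For $R=\{i,j,k,l\}$, subtract $W_R$ times the Pfaffian expansion of $Q_R$ from that of $W_RQ_R$. This gives, identically in $\hbar$,
\begin{equation}\label{key}
\cyc\big(W_{ij}W_{kl}-W_R\big)\,Q_{ij}Q_{kl}=0 .
\end{equation}

In case (B), part (a) of the Lemma shows that $W_{ij}W_{kl}=W_R+c\,(i+j)(k+l)$, with the same $c$ for the three pairings. Multiply by $(i-j)(k-l)$ and sum. Since $\cyc(i-j)(k-l)=\cyc(i^2-j^2)(k^2-l^2)=0$, we get
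\begin{equation}\label{three}
\cyc(i-j)(k-l)\,W_{ij}W_{kl}=0 .
\end{equation}
Thus all $4\times4$ Pfaffians of $A_{ij}=(j-i)W_{ij}$ vanish, whence $A_{ij}=(A_{0i}A_{1j}-A_{0j}A_{1i})/A_{01}$. In other words, $W_{ij}=W_{ij}(a)$ for some $a$. The Pfaffian sequences $W_Rd_R$ and $W_R(a)d_R$ have the same two-element terms, so they coincide.

In case (C), take a finite set $S$ of indices. Choose $l\notin S$ so large that part (b) of the Lemma applies to all triples in $S$. Then (\ref{key}) gives $W_{ij}W_{kl}=W_{jk}W_{il}=W_{ki}W_{jl}$ for these triples. Hence $W_{ij}/(W_{il}W_{jl})$ is the same for all pairs $i,j\in S$. As $S$ is arbitrary,
\begin{equation}\label{mult}
W_{ij}W_{kl}=W_{ik}W_{jl}\qquad\text{for all distinct }i,j,k,l .
\end{equation}
Choose $F_0$ with $F_0^2=W_{01}W_{02}/W_{12}$, and put $F_i=W_{0i}/F_0$ for $i>0$. Then (\ref{mult}) gives $W_{ij}=F_iF_j$. Since $W_Rd_R$ is Pfaffian, $W_R=\prod_{i\in R}F_i$.
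\end{proof}

\subsection{The weight as a $\tau$-function: proof of Theorem \ref{T1}}\label{kdv}

A KdV $\tau$-function is a KP $\tau$-function that does not depend on the even times. Write $\tau_{12}=\tau(t+[x_1]+[x_2])$ and so on, put $\sigma_{ab}=\frac{x_a-x_b}{x_a+x_b}$, and let $\cyc$ permute $1,2,3$. We need three known facts.
\begin{itemize}
\item[{\bf1.}] The KP hierarchy is equivalent to its three-term addition formula (\cite{TT}; \cite[s.2]{Sh}). For a function of odd times, this says that $\tau$ solves KdV if and only if
\begin{equation}\label{FayK}
\cyc(x_1-x_2)(x_3-x_4)\,\tau_{12}\tau_{34}=0 .
\end{equation}
\item[{\bf2.}] The function $\tau$ solves BKP in the times $2t_n$ if and only if
\begin{equation}\label{FayB}
\cyc\sigma_{12}\sigma_{34}\,\tau_{12}\tau_{34}=\tau\,\tau_{1234}\prod_{a<b}\sigma_{ab} .
\end{equation}
In that case, $(\tau_{1\ldots2n}/\tau)\prod_{a<b}\sigma_{ab}=\Pf(\sigma_{ab}\tau_{ab}/\tau)$ for all $n$ \cite[s.4]{Sh}.
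\item[{\bf3.}] Every KdV $\tau$-function solves BKP in the times $2t_n$ \cite{Al}.
\end{itemize}
For $\tau$ as in (\ref{reg}), these identities are polynomial in each order of $\beta$ once denominators are cleared. So one may substitute integers for the $x_a$, and one may apply (D). The weights (\ref{reg}) never vanish, so Theorem \ref{T2} is available when $\bar p_1\neq0$.

\paragraph{Case (A).} If $\tau$ solves BKP, the Pfaffian formula of fact 2 at $t=0$ says that $W_Rs_R$, and hence $W_Rd_R$, is Pfaffian.

Conversely, let $W_Rs_R$ be Pfaffian. The Pfaffians of any skew matrix, with indices listed in the order shown, satisfy $\Pf_J\,\Pf_{Jijkl}=\cyc\Pf_{Jij}\,\Pf_{Jkl}$ (see \cite[s.2]{IOTZ}). Apply this to the matrix $W_{ij}s_{ij}$. The factors $s$ that involve elements of $J$ are common to all four terms. After canceling them, one is left with (\ref{FayB}) at $t=t(J)$ and $x=(i,j,k,l)$. By (D), it holds identically.

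\paragraph{Case (B).} Let $W_R=W_R(a)$. For fixed $J$, the numerators of (\ref{Wa}) for the sets $J\cup\{i,j\}$ are maximal minors of one matrix. They therefore obey the three-term Pl\"ucker relation. After canceling the common Vandermonde factors, this relation is (\ref{FayK}) at $t=t(J)$ and $x=(i,j,k,l)$. By (D), $\tau$ solves KdV.

Conversely, let $\tau$ solve KdV. By fact 3 and case (A), $W_Rd_R$ is Pfaffian. Formula (\ref{FayK}) at $t=0$ is (\ref{three}). As shown in the proof of Theorem \ref{T2}, these two properties imply $W_R=W_R(a)$.

\paragraph{Case (C).} If $\log\tau$ is linear, the weight is multiplicative and (P1) applies. For necessity, let $r$ be the least index with $\bar p_r\ne0$. We claim that
\begin{equation}\label{split}
W_{J\cup\{k,l\}}=W_J\,W_{kl}\qquad\text{for }J\subset r\mathbb Z,\quad k,l\notin J,\quad k\equiv1,\ l\equiv-1\pmod r .
\end{equation}
For $r=1$, this follows from Theorem \ref{T2}. For $r>1$, the sequence $W_RQ^{(r)}_R$ is Pfaffian by (P2). By (Q2), the matrix $Q^{(r)}_{ij}$ on $J\cup\{k,l\}$ is block diagonal, and both blocks have non-zero Pfaffians. This gives (\ref{split}).

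By (D), (\ref{split}) implies $\tau(t+[x]+[x'])=\tau(t)\,\tau([x]+[x'])$. Put $x'=0$ and iterate. Then $\log\tau(t+t')=\log\tau(t)+\log\tau(t')$ whenever $t'$ is a sum of vectors $[x]$, and hence for all $t'$. So $\log\tau$ is linear in each order of $\beta$. \qed

\subsection{Examples}

\begin{itemize}
\item The simplest non-exponential KdV $\tau$-function is $1+\beta t_1$, that is, $W_R=1+\beta|R|$. By the Cauchy formula,
\[
Z_W\{p,N\bar p\}=\Big(1+2\beta N\sum_n\bar p_np_n\Big)\exp\Big(2N\sum_n\frac{\bar p_np_n}n\Big).
\]
The first BKP equation, $(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5)Z\cdot Z=0$ in the times $2p_n/n$, reduces to $\bar p_1\bar p_5=\bar p_3^2$. This agrees with Theorem \ref{T1}.

\item Any formal KdV $\tau$-function with $\tau(0)=1$ takes the form (\ref{reg}) after the rescaling $t_n\to\beta^nt_n$. For instance, the Kontsevich--Witten $\tau$-function gives the BKP $\tau$-function
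\[
\sum_{R\in\SP}2^{-\ell(R)}\;\tau_{\rm KW}\Big(t_n=\frac{\beta^n}n\sum_iR_i^n\Big)\;Q_R\{p_n=N\}\;Q_R\{p\}.
\]

\item Up to a multiplicative factor, the weight in (\ref{hyp}) is $Q_R(\hbar)/d_R$ with all $y_n=1$ and $\hbar=1/(2N_2)$. By (\ref{Phi}), it has the form (\ref{reg}) with $\beta=\hbar$:
\[
\frac{Q_R(\hbar)}{d_R}=1+\hbar^2\Big(t_3+\frac23t_1-t_1^2\Big)+\ldots
\]
By (\ref{Qgeo}) and case (B), it is a KdV $\tau$-function of the completed cycles. The term $t_1^2$ shows that it is not hypergeometric.
\end{itemize}

\section{Integrability with many branch points}\label{many}

We now turn to (\ref{Zgm}), with $g\ge0$ and all $\bar p^{(\mu)}\neq0$. A trivial $\bar p^{(\mu)}$ describes an unramified point and contributes only a factor $c^{|R|}$.

\begin{theorem}\label{T3}
The series (\ref{Zgm}) is a BKP $\tau$-function of $p$ for all $\beta,N_1,\ldots,N_m$ if and only if
\[
\boxed{\begin{array}{l}
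g=0,\quad H_R\ \text{is linear in the completed cycles, and}\\[2pt]
\text{either at most one $\bar p^{(\mu)}$ is non-trivial,}\\[2pt]
\text{or exactly two are non-trivial and both are geometric.}
\end{array}}
\]
\end{theorem}

\begin{proof}
Sufficiency is known \cite{spin,ABDKS}, and follows from (P1), (\ref{Ok}) and (\ref{Qgeo}).

For necessity, let $r_\mu$ be the least index of a non-zero entry of $\bar p^{(\mu)}$, and let $M=\prod_\mu r_\mu$. By (P2), we may {\it degenerate} any of the points, that is, replace its $Q$ function by $Q_R^{(r_\mu)}$. If $r_\mu=1$, this removes the point.

\medskip\noindent{\it Step 1: the genus.} Degenerate all points and restrict to $R\subset M\mathbb Z$. By (Q2) and (P1), the sequence $e^{\beta H_R}s_R^{1-2g}$ is Pfaffian on these sets. For $\beta=0$ and $R=\{3M,2M,M,0\}$, this says
\[
30^{2g-1}=5^{2g-1}-2^{2g-1}+3^{2g-1}.
\]
For $g\ge1$ the left side is larger, so $g=0$.

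\medskip\noindent{\it Step 2: the exponential.} For $R=\{i>j>k>l\}\subset M\mathbb Z$, we now have
\[
s_Re^{\beta H_R}+s_{ik}s_{jl}\,e^{\beta(H_{ik}+H_{jl})}=s_{ij}s_{kl}\,e^{\beta(H_{ij}+H_{kl})}+s_{il}s_{jk}\,e^{\beta(H_{il}+H_{jk})}.
\]
All four coefficients are positive. So either the four exponents coincide, or each term on the left equals a term on the right. The latter is impossible, because $s_R$ is strictly smaller than both $s_{ij}s_{kl}$ and $s_{il}s_{jk}$.

Thus $e^{\beta H}$ satisfies (\ref{mult}) on $M\mathbb Z$. As in the proof of Theorem \ref{T2}, it is multiplicative there. As in case (C) of s.\ref{kdv}, it follows from (D) that $H$ is linear in the $t_n$. From now on we put $\beta=0$.

\medskip\noindent{\it Step 3: points with $r_\mu>1$.} Suppose there are $\nu\ge1$ such points. Take $R=\{i,j,k,l\}$ with $(i,j,k)=(0,M,M+1)$ and with large $l\equiv-1\pmod M$. For each of these points, (Q2) shows that only the pairing $\{i,j\},\{k,l\}$ contributes to $Q^{(r_\mu)}_R$, and that its contribution is non-zero. Put
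\[
\gamma=\frac{d_R}{d_{ij}d_{kl}}=s_{lj}s_{kj},\qquad 0<\gamma<1 .
\]
With all points degenerated, the Pfaffian condition for $R$ reads $\gamma^{1-\nu}=1$. Hence $\nu=1$.

Suppose that some other point is non-trivial. It has $r_\mu=1$. Keep it and degenerate the rest. The same condition becomes $Q_R(\hbar)=\gamma\,Q_{ij}(\hbar)Q_{kl}(\hbar)$, that is,
\[
(1-\gamma)Q_{ij}Q_{kl}+Q_{jk}Q_{il}+Q_{ki}Q_{jl}=0 .
\]
This contradicts the Lemma. In case (b) there is no relation at all. In case (a) the last two coefficients must differ, since $(j+k)(i+l)\ne(k+i)(j+l)$. So exactly one point is non-trivial.

\medskip\noindent{\it Step 4: all $r_\mu=1$.} Let the points $1$ and $2$ be non-trivial, and remove the others. For all but countably many $N_2$, the weight $W_R=Q_R\{N_2\bar p^{(2)}\}/d_R$ vanishes nowhere. For all but finitely many $N_2$, it is not multiplicative, since the three products in the Lemma are not all proportional. By Theorem \ref{T2}, $\bar p^{(1)}$ is geometric. By symmetry, every non-trivial point is geometric.

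Finally, suppose that the points $1,2,3$ are geometric, and remove the others. Then (\ref{three}) must hold for the weight
\[
W_R=Q_R\{N_2\bar p^{(2)}\}\,Q_R\{N_3\bar p^{(3)}\}/d_R^2 .
\]
Drop the factors $(2N_\mu\bar p_1^{(\mu)})^{|R|}$ and expand in $\hbar_\mu=1/(2N_\mu)$. By (\ref{first}) and (\ref{vpi}), the coefficient of $\hbar_2^2\hbar_3^2$ in (\ref{three}) is
\[
y_3^{(2)}y_3^{(3)}\sum_\alpha v_\alpha(\phi-2\pi_\alpha)^2=-4\,y_3^{(2)}y_3^{(3)}\,v_1v_2v_3\ne0 .
\]
This contradiction shows that at most two points are non-trivial.
\end{proof}

\section{Conclusion}

For the ordinary Hurwitz numbers of the sphere, a branch point with geometric times contributes a hypergeometric weight. Any number of such points is therefore compatible with the KP hierarchy \cite{AMMN}. The spin case differs in three ways:
\begin{itemize}
\item[{\bf a)}] A geometric point contributes a KdV $\tau$-function of the completed cycles, and this weight is not hypergeometric.
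\item[{\bf b)}] On the sphere, the BKP hierarchy admits any two KdV weights at once. The series (\ref{hyp}) is the case where both come from branch points.
\item[{\bf c)}] A third non-trivial branch point, in addition to the one carrying the times $p$, always destroys integrability. So does a base of positive genus.
\end{itemize}
The admissible weights are collected in the table (the last column assumes $\bar p_1\ne0$):
\[
\begin{array}{|c|c|c|}
\hline
\text{line }N\bar p&\text{weights }\tau(t(R))&\text{arbitrary non-vanishing weights}\\
\hline
\text{trivial}&\text{BKP}&W_Rd_R\ \text{Pfaffian}\\
\text{geometric}&\text{KdV}&\text{determinants (\ref{Wa})}\\
\text{any other}&\exp(\text{linear})&\prod_{i\in R}F_i\\
\hline
\end{array}
\]

\paragraph{Comment.} All three theorems keep the parameters $N$ free, and this assumption cannot simply be omitted. At the single point $\bar p_n=x^n$, only diagrams with at most one row contribute to (\ref{Z}), and every weight gives a $\tau$-function. We have not classified such isolated points.

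\end{document}
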